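# The densest isodual lattices in dimensions 5, 6 and 7

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons les réseaux isoduaux les plus denses en dimensions 5, 6 et 7. Ils sont uniques à isométrie près, de minimum $7/5$, $1+1/\sqrt3$ et $5/3$.

**Abstract.** We determine the densest isodual lattices in dimensions 5, 6 and 7. They are unique up to isometry, with minima $7/5$, $1+1/\sqrt3$ and $5/3$. The isodual Hermite constant is thus known in every dimension up to 8. In dimension 7, the bound holds for the smaller of the minima of an arbitrary lattice of determinant 1 and of its dual.

## 1. Introduction and main results

Let $\Lambda$ be a Euclidean lattice of rank $n$. We write $\min\Lambda$ for the least squared length of a nonzero vector, $\det\Lambda$ for the Gram determinant, and $\mu(\Lambda)=\min\Lambda/(\det\Lambda)^{1/n}$ for the Hermite invariant. A lattice isometric to its dual $\Lambda^*$ is called *isodual*; its determinant is 1. The maximum of $\mu$ over isodual lattices of rank $n$ is denoted by $\gamma_n^{\rm isod}$.

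For $n=1,2,4,8,24$ the densest lattice is isodual up to scale. Conway and Sloane [CS94] proved that $\gamma_3^{\rm isod}=(1+\sqrt2)/2$ and gave dense examples in higher dimensions. Buser and Sarnak [BS] studied the density problem for symplectic lattices, and Bergé and Martinet [BM95] developed its local theory.

Bavard [Ba14] classified the isodual lattices of rank at most 7 into families $V_F$, with the three missing constants in view. He reduced rank 5 to the orthogonal family of signature $(3,2)$. The densest local maxima in his tables are three lattices $\Lambda_5$, $W_6$ and $\Lambda_7$, recalled in §2.4. The first and third are optimal among Lorentzian lattices [Ba07], and $W_6$ is the period lattice of the exceptional Wiman (or Picard) curve. More recently, Chu and Jung settled the even orthogonal family of signature $(3,3)$; see [Me]. General upper bounds come from the Bergé–Martinet constant $\gamma'_n=\max(\min\Lambda\cdot\min\Lambda^*)^{1/2}$ of [BM89], which Poor and Yuen [PY] computed for $n=5,6,7$.

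**Theorem 1.1 (isodual Hermite constants).** *One has*
$$\gamma_5^{\rm isod}=\frac75,\qquad \gamma_6^{\rm isod}=1+\frac1{\sqrt3},\qquad \gamma_7^{\rm isod}=\frac53 .$$
*Up to isometry, these values are attained only by $\Lambda_5$, $W_6$ and $\Lambda_7$.*

| $n$ | $\gamma_n^{\rm isod}$ | lattice | upper bound $\gamma'_n$ |
|---|---|---|---|
| 5 | $1.4$ | $\Lambda_5$ | $\sqrt2\simeq1.4142$ |
| 6 | $\simeq1.5774$ | $W_6$ | $\sqrt{8/3}\simeq1.6330$ |
| 7 | $\simeq1.6667$ | $\Lambda_7$ | $\sqrt3\simeq1.7321$ |

*Table 1. Maximal density of isodual lattices.*

Fourteen of the lower bounds for $\mu_F=\max_{V_F}\mu$ in the tables of [Ba14] are therefore exact. In the notation of that paper, they are the following.

**Corollary 1.2 (relative Hermite constants).** *The constant $\mu_F$ equals*

- *$7/5$ for $F=I_{3,2}$;*
- *$1+1/\sqrt3$ for $F=I_{4,2},\ I_{3,3},\ I_2F_4,\ U_2F_4,\ J_2F_4,\ G_3G_3^-$ and the symplectic type $J_6$;*
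- *$5/3$ for $F=I_{5,2},\ I_{4,3},\ I_3F_4,\ I_{2,1}F_4,\ I_1J_2F_4,\ I_1G_3G_3^-$.*

In ranks 6 and 7 we also determine how dense a lattice and its dual can be simultaneously, without assuming that they are isometric.

**Theorem 1.3 (a lattice and its dual).** *Let $\Lambda$ have rank $n$ and determinant 1.*

1. *If $n=6$ and both $\Lambda$ and $\Lambda^*$ have minimum at least $\mu(E_6^*)=4\cdot3^{-5/6}$, then $\Lambda$ is similar to $E_6$ or $E_6^*$.*
2. *If $n=7$ and both $\Lambda$ and $\Lambda^*$ have minimum at least $5/3$, then $\Lambda$ is isometric to $\Lambda_7$.*

The proofs treat all the families $V_F$ together and do not use their classification. Voronoi reduction attaches a perfect form to $\Lambda$ and another to $\Lambda^*$. At the densities considered here, integrality leaves only one possible relative position for these two forms. Quadratic inequalities then force $\Lambda$ to lie exactly halfway between the first form and the dual of the second.

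The trace pairing of two perfect forms was studied by Barnes and Cohn [BC] and used in [PY]. The construction of isodual lattices as means of dual lattices goes back to [CS94]. Our main external input is the classification of perfect forms of rank at most 7. The remaining calculations can be checked by hand.

**Contents.** 2. Perfect forms associated with a lattice and its dual. 3. Rank 5. 4. Ranks 6 and 7. Appendix: numerical data.

## 2. Perfect forms associated with a lattice and its dual

### 2.1 Notation. Voronoi reduction

For a symmetric matrix $Z$, put $Z[x]=x^tZx$ and $\|Z\|^2=\operatorname{Tr}Z^2$. Inequalities between symmetric matrices are inequalities of quadratic forms. Set
$$m_5=7/5,\qquad m_6=1+1/\sqrt3,\qquad m_7=5/3.$$
Throughout, $\Lambda$ has rank $n\in\{5,6,7\}$ and determinant 1, and
$$\min\Lambda\ge m,\qquad \min\Lambda^*\ge m,\tag{1}$$
where $m=m_n$ unless otherwise stated.

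We represent $\Lambda$ by a lattice $M\subset\mathbf R^n$ with a positive definite form $A$. Then $\Lambda^*$ is represented by $(M^*,B)$, where $B=A^{-1}$ and $M^*$ is the dual of $M$ for the standard dot product. We are free to change coordinates, acting by $g\in{\rm GL}_n(\mathbf R)$ on $M$ and by $(g^t)^{-1}$ on $M^*$.

A form $P$ on $M$ is *perfect* if the matrices $rr^t$, for its minimal vectors $r$, span all symmetric matrices. The cone they generate is its *domain* $\mathcal D(P)$. By Voronoi's theorem ([Vo], [Ma, Ch. 7]), these domains cover the positive definite matrices and meet face to face. Any two are joined by a chain of domains sharing facets. We may thus choose perfect forms $P$ on $M$ and $Q$ on $M^*$ with
$$B\in\mathcal D(P),\qquad A\in\mathcal D(Q).$$
The next lemma is the classical argument that the Hermite constant is attained at a perfect form.

**Lemma 2.1.** *One has*
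$$\operatorname{Tr}(PB)\le \frac{n\min P}{m},\qquad \operatorname{Tr}(QA)\le \frac{n\min Q}{m}.\tag{2}$$
*Moreover $\mu(P)\ge m$, with equality only if $A$ is proportional to $P$. The same holds for $Q$ and $B$.*

*Proof.* Write $B=\sum c_r rr^t$ with $c_r\ge0$. Then $n=\operatorname{Tr}(AB)\ge m\sum c_r$, while $\operatorname{Tr}(PB)=\min P\sum c_r$. This gives (2). The eigenvalues of $PB$ are positive with product $\det(M,P)$, so the rest follows from the inequality of arithmetic and geometric means. ∎

The perfect lattices of ranks 5, 6 and 7 number 3, 7 and 33. They were classified by Korkine–Zolotareff, Barnes and Jaquet-Chiffelle [KZ, Bn, Ja], and are tabulated in [CS88]. Those with $\mu\ge m_n$ are, up to similarity,
$$D_5,\ A_5^{+3}\quad(n=5),\qquad E_6,\ E_6^*,\ D_6\quad(n=6),\qquad E_7\quad(n=7).\tag{3}$$
We scale $P$ and $Q$ as in Table 2 of the appendix.

An isoduality is a matrix $F$ with $FM=M^*$ and $F^tBF=A$. Inverting this relation gives $FBF^t=A$, so $F^t$ is also an isoduality. *When $\Lambda$ is isodual, we take $Q$ to be the image of $P$ under $F$.* Then $P\simeq Q$ and
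$$\operatorname{Tr}(PB)=\operatorname{Tr}(QA).\tag{4}$$

### 2.2 Trace estimates

**Lemma 2.2.** *Suppose $P\simeq Q$, of determinant $d$. Let $\epsilon\ge n(\mu(P)/m-1)$, and let $k>0$ satisfy $k-1-\log k\ge\epsilon$. Then*
$$\operatorname{Tr}(PQ)\le d^{2/n}\bigl(n+2(k+1)\epsilon\bigr)\quad\text{if }k>1,$$
$$\operatorname{Tr}(P^{-1}Q^{-1})\le d^{-2/n}\bigl(n+2(k+1)k^{-2}\epsilon\bigr)\quad\text{if }k<1.$$

*Proof.* Take coordinates with $A=I$, and let $d^{1/n}x_i$ be the eigenvalues of $P$. Put $\varphi(x)=x-1-\log x\ge0$. We have $\prod x_i=1$, and $\sum\varphi(x_i)\le\epsilon$ by (2).

If $k>1$, every $x_i$ is at most $k$. Comparing derivatives on each side of 1 gives
$$x^2-1-2\log x\le2(k+1)\varphi(x)\qquad(0<x\le k).$$
If $k<1$, every $x_i$ is at least $k$, and similarly
$$x^{-2}-1+2\log x\le2(k+1)k^{-2}\varphi(x)\qquad(x\ge k).$$
Summing bounds $\|P\|^2$, respectively $\|P^{-1}\|^2$. The same bounds hold for $Q$, and Cauchy–Schwarz concludes. ∎

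With the parameters of Table 3 we obtain
$$\begin{aligned}
\operatorname{Tr}(PQ)&<5.1&&\text{if }P\simeq Q\simeq A_5^{+3},\\
\operatorname{Tr}(PQ)&<12&&\text{if }P\simeq Q\simeq E_6,\\
\operatorname{Tr}(P^{-1}Q^{-1})&<10&&\text{if }P\simeq Q\simeq E_6^*.
\end{aligned}\tag{5}$$

We shall use two more elementary facts. First, the trace of the product of an even form on $M$ and an even form on $M^*$ is an even integer, as one sees in dual bases. Second, if three plane vectors $w_j$ have squared length $\ell$ and sum zero, then every traceless symmetric $2\times2$ matrix $Z$ satisfies
$$\sum Z[w_j]=0,\qquad \sum Z[w_j]^2=\tfrac34\ell^2\|Z\|^2.\tag{6}$$

### 2.3 Balanced coordinates. Method of proof

Assume $P\simeq Q$. In coordinates where $P=I$, we denote the matrix of $Q$ by $T$. Applying $T^{-1/4}$ to $M$ and $T^{1/4}$ to $M^*$ gives *balanced coordinates*, in which $P$ and $Q$ have the same matrix $R=T^{1/2}$. In these coordinates $M$ has covolume 1 and $\det A=1$. Write
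$$A=I+U,\qquad B=I+V,\qquad G=\tfrac12(U+V),\qquad H=\tfrac12(U-V).$$
The relation $AB=I$ gives
$$G\ge0,\qquad H^2=2G+G^2,\qquad \operatorname{Tr}U+\operatorname{Tr}V+\operatorname{Tr}(UV)=0.\tag{7}$$
Since $\det A=1$, we also have
$$\operatorname{Tr}U\ge0,\qquad\operatorname{Tr}V\ge0,\tag{8}$$
and equality in either forces $A=I$.

In each rank we show first that the triple $(M,P,Q)$ is unique up to isomorphism, and then that $A=I$ in balanced coordinates. At most one isometry class can then satisfy the hypotheses. The following examples show that one does.

### 2.4 The three lattices

For $n=5$ take $K=A_4$ and $d=5$; for $n=7$ take $K=E_6$ and $d=3$. Choose $w\in K^*$ with $|w|^2=1+1/d$, and put
$$\Lambda_n=(K\times0)+\mathbf Z\,(w,d^{-1/2}).$$
This lattice has determinant 1, and the form $x\cdot x'-tt'$ is integral on it. So the reflection in the last coordinate is an isoduality. The successive layers have minima $2,\,7/5,\,8/5,\,\ge9/5$ for $n=5$, and $2,\,5/3,\,8/3,\,\ge3$ for $n=7$.

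Let $N$ be the hexagonal lattice of minimum $1/\sqrt3$, which has covolume $1/2$. Identify $D_4^*/D_4$ with $N/2N$, and let $W_6\subset D_4^*\times N$ consist of the pairs $(x,z)$ whose classes agree. It has determinant 1 and minimum $1+1/\sqrt3$. The form $x\cdot x'+\det(z,z')$ is integral on it, so a quarter turn of the plane is an isoduality.

## 3. Rank 5

Here $m=7/5$.

### 3.1 Elimination of $D_5$

**Proposition 3.1.** *The forms $P$ and $Q$ are not both of type $D_5$.*

*Proof.* Suppose they are, and work in the Euclidean space of $\Lambda$. Since $D_5^*=\mathbf Z^5+\mathbf Z(\frac12,\dots,\frac12)$, inequality (2) gives
$$\Lambda^*=\langle e_1,\dots,e_5,\tfrac12\textstyle\sum e_i\rangle,\qquad \Lambda=\langle f_1,\dots,f_5,\tfrac12\sum f_j\rangle,$$
with $\sum|e_i|^2\le50/7$ and $\sum|f_j|^2\le50/7$. All ten squared lengths lie in $[7/5,54/35]$.

The integer matrix $C=(e_i\cdot f_j)$ therefore has entries $0,\pm1$. Its determinant is $\pm4$, and its row and column sums are even. So every row and every column has two or four nonzero entries.

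**Case where some row $i$ has four nonzero entries.** Let $C_{ij_0}=0$ and $v=\sum_jC_{ij}f_j\in\Lambda$. Changing two signs in this sum gives, up to sign, three vectors $v_1,v_2,v_3$, and
$$|v|^2+\sum_k|v_k|^2=4\sum_{j\ne j_0}|f_j|^2.$$
Since $(v_k\pm f_{j_0})/2\in\Lambda$, we have $|v_k|^2+|f_{j_0}|^2\ge28/5$. Hence $|v|^2\le412/35-|f_{j_0}|^2$.

As $v\cdot e_i=4$, we can write $v=te_i+\delta$ with $\delta\perp e_i$ and $t=4/|e_i|^2\ge70/27$. Then
$$\frac{280}{27}+|\delta|^2\le4t+|\delta|^2=|v|^2\le\frac{412}{35}-|f_{j_0}|^2\le\frac{280}{27}+\frac1{945}.$$
It follows that
$$2.592<t<2.593,\quad|\delta|^2\le\tfrac1{945},\quad|v|^2<10.38,\quad|f_{j_0}|^2<1.41,\quad|e_i|^2>1.54.$$

Counting entries, some column $j$ also has four nonzero entries. It yields $v'=t'f_j+\delta'\in\Lambda^*$ with the same estimates. In particular $|f_j|^2>1.54$, so $j\ne j_0$ and $e_i\cdot f_j=\pm1$. Thus $|v\cdot v'|$ differs from $tt'$ by at most $2\sqrt{10.38/945}<0.21$. This places the integer $|v\cdot v'|$ strictly between $6.5$ and $7$, a contradiction.

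**Case where all rows have two nonzero entries.** The same then holds for the columns. Up to permutations, $C$ is a direct sum of cyclic blocks of size at least 2, each of determinant $0$ or $\pm2$. Since $\det C=\pm4$, there are two blocks, of sizes 3 and 2. After renumbering and changing signs,
$$e_i\cdot f_j=1-\delta_{ij}\quad(i,j\le3),\qquad e_1,e_2,e_3\perp f_4,f_5,\qquad f_1,f_2,f_3\perp e_4,e_5.$$
For $i\le3$ put $a_i=|f_i|^2-\frac75\ge0$ and $b_i=|e_i|^2-\frac75\ge0$. Let $a$ and $b$ be their sums, and put $s=(a+b)/2$ and $k=(a-b)/4$, so that $|k|\le s/2$.

Choose $w_1,w_2,w_3\in\mathbf R^2$ with $w_i\cdot w_j=\delta_{ij}-\frac13$, and put $x_i^\pm=(\sqrt{2/3},\pm w_i)$. Each of these two bases of $\mathbf R^3$ has Gram determinant 2, and $x_i^+\cdot x_j^-=1-\delta_{ij}$. Let $Y$ be the form whose Gram matrix on the $x_i^+$ is $(e_i\cdot e_j)$. Let $X$ be the form whose Gram matrix on the $x_i^-$ is $(f_i\cdot f_j)$.

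The Gram matrix of the six vectors $e_i,f_i$ is positive semidefinite, which means that $X\ge Y^{-1}$. For the rest of this proof, write $X=I+G+H$ and $Y=I+G-H$. Then $G\ge0$, and the eigenvalues of $XY$ are at least 1. So $\lambda=\log\det(XY)$ is nonnegative, and
$$e^\lambda-1\ge\operatorname{Tr}(XY)-3=2\operatorname{Tr}G+\|G\|^2-\|H\|^2.\tag{9}$$

The sublattices $\langle e_1,e_2,e_3\rangle\subset\Lambda^*$ and $\langle f_4,f_5\rangle\subset\Lambda$ are primitive, orthogonal and of complementary ranks. Their determinants are therefore equal, and
$$2\det Y\le|f_4|^2|f_5|^2\le\tfrac14\left(\tfrac{103}{35}-a\right)^2.$$
Since $\frac18(\frac{103}{35})^2<e^{0.08}$ and $\frac{70}{103}>\frac23$, this and the symmetric inequality give
$$\log\det Y\le0.08-\tfrac23a,\qquad\log\det X\le0.08-\tfrac23b.\tag{10}$$
In particular $(s,\lambda)$ lies in the triangle $\Delta$ with vertices $(0,0)$, $(0.12,0)$ and $(0,0.16)$.

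Now write
$$G=\begin{pmatrix}g_1&\xi^t\\ \xi&g_2I+G^0\end{pmatrix},\qquad H=\begin{pmatrix}h_1&\eta^t\\ \eta&h_2I+H^0\end{pmatrix},$$
with $G^0$ and $H^0$ traceless. By definition,
$$\begin{aligned}\tfrac12(a_i+b_i)&=-\tfrac1{15}+\tfrac23(g_1+g_2)-\sqrt{8/3}\,\eta\cdot w_i+G^0[w_i],\\ \tfrac12(a_i-b_i)&=\tfrac23(h_1+h_2)-\sqrt{8/3}\,\xi\cdot w_i+H^0[w_i].\end{aligned}$$
Summing over $i$ gives $g_1+g_2=0.1+s/2$ and $h_1+h_2=k$.

Each left-hand side, viewed in $\mathbf R^3$, has $\ell^1$-norm at most $s$. Its projection on the sum-zero plane thus has length at most $\sqrt{2/3}\,s$. Using (6) and $\sum w_iw_i^t=I$, we find
$$\|H^0\|^2\le2(2|\xi|+s)^2\le10|\xi|^2+10s^2,$$
$$2|\eta|^2\le\tfrac14(\|G^0\|+\sqrt2s)^2\le\|G^0\|^2+\tfrac23s^2.$$
Also $|\xi|^2\le2g_1g_2$, since $G\ge0$. Put $\ell=\operatorname{Tr}H-\frac43k$, so that $h_1^2+2h_2^2=3\ell^2+\frac23k^2$. Together these give
$$\|G\|^2-\|H\|^2\ge-16g_1g_2-11s^2-3\ell^2.\tag{11}$$

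To bound $\ell$, add the second inequality of (10) to $\log\det Y\le\operatorname{Tr}(G-H)$, and the first to $\log\det X\le\operatorname{Tr}(G+H)$. We get
$$|\ell|\le0.08-\tfrac23s+\operatorname{Tr}G-\lambda\le0.18+g_2-\lambda.$$
On $\Delta$ we have $e^\lambda-1\le1.1\lambda$. So (9) and (11) imply
$$0\ge0.2+s-11s^2-1.1\lambda+(0.4-8s)g_2+16g_2^2-3(0.18+g_2-\lambda)^2.$$
For fixed $g_2$, the right side is concave in $(s,\lambda)$. Its values at the vertices of $\Delta$ are
$$13g_2^2-0.68g_2+0.1028,\qquad13g_2^2-1.64g_2+0.0644,\qquad13g_2^2+0.28g_2+0.0228.$$
All three have negative discriminant. The right side is therefore positive on $\Delta$, a contradiction. ∎

### 3.2 Relative position of the two forms

For the rest of §3, $\Lambda$ is isodual. By (3) and Proposition 3.1, every admissible $P$ is of type $A_5^{+3}$.

Take $P=I$ on the hyperplane $x_0+\dots+x_5=0$ of $\mathbf R^6$, whose standard basis we denote by $(\varepsilon_i)$. Then $M=A_5^{+3}$ has the 15 pairs of minimal vectors $\pm(\varepsilon_i+\varepsilon_j-\frac13\mathbf 1)$. Squared lengths lie in $2\mathbf Z$ on the index 3 sublattice $A_5$, and in $\frac43+2\mathbf Z$ elsewhere.

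The dual $M^*$ contains the roots $\varepsilon_i-\varepsilon_j$ and ten pairs $\pm y$ with all coordinates $\pm\frac12$. Taking one $y$ from each pair, we have $\sum yy^t=3I$, and $y\cdot y'=\pm\frac12$ for distinct pairs.

**Lemma 3.2.** *The forms $P$ and $Q$ are uniquely determined by $A$.*

*Proof.* The cone $\mathcal D(P)$ is simplicial, and $S_6$ permutes its 15 facets transitively. All neighbours of $P$ are therefore similar. By connectedness of the Voronoi graph, they are not of type $A_5^{+3}$. So $B$ belongs to none of their domains, and it is interior to $\mathcal D(P)$. The same applies to $Q$. ∎

**Proposition 3.3.** *After a permutation of the coordinates, $Q[x]=\frac13x_0^2+x_1^2+\dots+x_5^2$.*

*Proof.* By (5), $\sum Q[y]=3\operatorname{Tr}T<\frac{40}3+2$. So all ten values $Q[y]$ are $4/3$, except for $k\le2$ values equal to 2.

There is $z\in M$ such that, for $x\in M^*$, the value $Q[x]$ is an even integer exactly when $3\mid z\cdot x$. Then
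$$10-k\equiv\sum(z\cdot y)^2=3|z|^2\equiv0\text{ or }1\pmod3,$$
so $k\ne2$.

The ten matrices $yy^t$ are independent: their Gram matrix has diagonal entries $9/4$ and other entries $1/4$. The forms that take one value on all the $y$ thus make up a space of dimension 6. This space consists of the forms $\sum d_ix_i^2$.

Suppose $k=1$, with $Q[y_0]=2$. Then $Q[x]-\frac13(y_0\cdot x)^2$ equals $5/4$ on every $y$, so
$$Q[x]=\sum d_ix_i^2+\tfrac13(y_0\cdot x)^2,\qquad\sum d_i=5.$$
Call a pair $ij$ *crossing* if $y_0$ has opposite signs at $i$ and $j$. Its root is then a difference of $\pm y_0$ and another $\pm y$, so its $Q$-value is not an even integer. For a perfect matching with exactly one crossing pair, the three root values sum to $16/3$. They must be $\frac43,2,2$. Hence every crossing root has value $4/3$. But the values on a matching of three crossing pairs sum to 6, a contradiction.

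Thus $k=0$, and $Q[x]=\sum d_ix_i^2$ with $\sum d_i=16/3$. Each of the 15 perfect matchings contains exactly one pair with $d_i+d_j=4/3$, and its other two pairs have $d_i+d_j=2$. Each pair lies in three matchings, so there are five pairs of the first kind, no two disjoint. They form a star, which gives the stated coefficients. ∎

### 3.3 Rigidity

**Proposition 3.4.** *In balanced coordinates, $A=I$.*

*Proof.* Proposition 3.3 gives $R=\operatorname{diag}(I_4,2/3)$. Realize $\mathbf R^4$ as the sum-zero hyperplane of $\mathbf R^5$. Let $w$ run over the projections of the ten vectors $\varepsilon_i+\varepsilon_j$, $1\le i<j\le5$. With a suitable orientation of the last axis, the vectors $\varepsilon_i+\varepsilon_j-\frac13\mathbf1$ and $\varepsilon_0+\varepsilon_i+\varepsilon_j-\frac12\mathbf1$ become
$$(w,1/\sqrt5)\in M,\qquad(w,-1/\sqrt5)\in M^*.$$
Their squared length is $7/5$. By (1), the vectors $a,b\in\mathbf R^{10}$ given by $a_w=U[(w,1/\sqrt5)]$ and $b_w=V[(w,-1/\sqrt5)]$ have nonnegative entries. By (2),
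$$0\le g:=\operatorname{Tr}(RG)\le\tfrac{100}{21}-\tfrac{14}3=\tfrac2{21}.\tag{12}$$

Let $F$ be an isoduality. Lemma 3.2, applied to $F$ and $F^t$, gives $F^tRF=R=FRF^t$. Hence $F$ commutes with $R^2$, and therefore with $R$, and $F$ is orthogonal. Since $A=F^{-1}BF$, both diagonal blocks of $H$ have trace zero.

Let $\Gamma$ be the adjacency matrix of the Petersen graph, which joins disjoint pairs $ij$. Its eigenvalues are $3$ on the constants, $-2$ on the space $\mathcal E$ of linear functions of $w$, and $1$ on the orthogonal complement $\mathcal F$ of these.

For symmetric $Z$, let $Z^0$ be the traceless part of its $4\times4$ block and $\xi_Z$ its off-diagonal column. Since $\sum ww^t=3I$,
$$Z[(w,\pm1/\sqrt5)]=\tfrac3{10}\operatorname{Tr}(RZ)+\phi_Z(w)+\chi_Z(w)\pm\psi_Z(w).$$
Here $\phi_Z\in\mathcal E$ and $\chi_Z\in\mathcal F$ are the components of $Z^0[w]$, and $\psi_Z(w)=2\xi_Z\cdot w/\sqrt5$.

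The Gram matrix of the $ww^t$ is $(35I+15\Gamma+\mathbf1\mathbf1^t)/25$. It is invertible, with eigenvalue $1/5$ on $\mathcal E$ and $2$ on $\mathcal F$. The $ww^t$ are thus a basis of the symmetric $4\times4$ matrices, and
$$\|Z^0\|^2=5|\phi_Z|^2+\tfrac12|\chi_Z|^2,\qquad|\psi_Z|^2=\tfrac{12}5|\xi_Z|^2.$$

We have
$$\tfrac12(a+b)=\tfrac3{10}g+(\phi_G+\psi_H)+\chi_G,\qquad\tfrac12(a-b)=(\phi_H+\psi_G)+\chi_H.$$
Put $r_1=|\phi_H+\psi_G|$ and $r_2=|\phi_G+\psi_H|$. The inequalities $a\cdot b\ge0$ and $\Gamma[a]+\Gamma[b]\ge0$ read
$$r_1^2+|\chi_H|^2\le0.9g^2+r_2^2+|\chi_G|^2,\qquad2r_1^2+2r_2^2\le2.7g^2+|\chi_G|^2+|\chi_H|^2.$$
Twice the first plus $3/2$ times the second is
$$5r_1^2+r_2^2+\tfrac12|\chi_H|^2\le5.85g^2+3.5|\chi_G|^2.\tag{13}$$

By (7), $2G\le H^2$. This gives $2G_{55}\le|\xi_H|^2$ and
$$2g\le\operatorname{Tr}(RH^2)=5|\phi_H|^2+\tfrac12|\chi_H|^2+\tfrac{25}{36}|\psi_H|^2.\tag{14}$$
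Since $G\ge0$, we have $\|G^0\|\le g$ and $|\xi_G|^2\le gG_{55}\le|\xi_H|^2/21$. Consequently
$$5|\phi_H|^2\le\tfrac{15}2r_1^2+15|\psi_G|^2\le\tfrac{15}2r_1^2+\tfrac57|\psi_H|^2.$$
Moreover $\frac57+\frac{25}{36}<\frac{24}{17}$, and $|\psi_H|^2\le\frac{17}{16}r_2^2+17|\phi_G|^2$. Substituting in (14) and using (13), we obtain
$$2g\le\tfrac32\left(5r_1^2+r_2^2+\tfrac12|\chi_H|^2\right)+24|\phi_G|^2\le8.775g^2+10.5\|G^0\|^2\le20g^2.$$
By (12) this forces $g=0$. So $G=0$, and $H=0$ by (7). ∎

This proves Theorem 1.1 in rank 5.

## 4. Ranks 6 and 7

### 4.1 The minimal vectors of $E_6^*$ and $E_7^*$

The lattice $E_6^*$ has 27 pairs of minimal vectors $\pm y$, with $|y|^2=4/3$. Choose the representatives in one coset of $E_6$. Each then has product $-2/3$ with ten others and $1/3$ with sixteen. The lattice $E_7^*$ has 28 pairs, with $|y|^2=3/2$ and mutual products $\pm1/2$.

Both configurations are spherical 4-designs [Ve]. Indeed, the Weyl group invariants of degrees 2 and 4 are multiples of $|x|^2$ and $|x|^4$. In both ranks this gives $\sum yy^t=6I$ and $\sum(y\cdot x)^4=3|x|^4$, summing over pairs. By polarization, every symmetric $Z$ satisfies
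$$2Z+(\operatorname{Tr}Z)I=\sum Z[y]\,yy^t.\tag{15}$$

If $P\simeq Q\simeq E_n$, then in balanced coordinates both $(M,R^{-1})$ and $(M^*,R^{-1})$ are isometric to $E_n^*$. Summing over the minimal vectors of either one, (15) becomes
$$2Z+\operatorname{Tr}(RZ)R^{-1}=\sum Z[y]\,\tilde y\tilde y^t,\qquad\tilde y=R^{-1}y.\tag{16}$$

The matrix $R$ will have two eigenspaces. For a symmetric matrix $Z$, we denote by $z_1,z_2$ the mean eigenvalues of its two diagonal blocks, and similarly $u_i,v_i,g_i,h_i$ for $U,V,G,H$.

### 4.2 Rank 6

The type $D_6$ cannot occur. Since $D_6^*\supset\mathbf Z^6$, it would give $6m\le\operatorname{Tr}(PB)\le12/m$.

Nor can both forms be of type $E_6^*$. Their inverses would be even, so $\operatorname{Tr}(P^{-1}Q^{-1})$ would be an even integer at least $6\cdot9^{1/6}>8$, contrary to (5).

For isodual $\Lambda$ we therefore have $P\simeq Q\simeq E_6$.

**Proposition 4.1.** *If $P\simeq Q\simeq E_6$, there are minimal vectors $y_1,y_2,y_3$ of $E_6^*$ with sum zero such that $T=I+\sum y_iy_i^t$.*

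*Proof.* The trace of $T$ is even, at least $6\cdot9^{1/6}$, and less than 12 by (5). So it is 10, and $\sum T[y]=60$. Write $T[y]=2+2k_y$, with integers $k_y\ge0$ of sum 3. By (15), $T=I+\sum k_yyy^t$. Evaluating at a vector $y$ with $k_y>0$ gives
$$\frac{6+2k_y}9=\sum_{y'\ne y}k_{y'}(y\cdot y')^2\le\frac49(3-k_y).$$
Hence $k_y=1$, and the three vectors have mutual products $-2/3$. ∎

The Weyl group is transitive on these 45 triples, which correspond to the tritangent planes of a cubic surface. So $(M,P,Q)$ is unique up to isomorphism, and $R=\operatorname{diag}(I_4,\sqrt3I_2)$.

Each of the other 24 vectors $y$ projects to some $-y_j/2$ in the plane of the $y_i$, and there are eight for each $j$. The components $w\in\mathbf R^4$ of these eight are unit vectors with mutual products $0$ or $-1$. They thus form an orthonormal basis and its opposite.

In balanced coordinates these 24 vectors become $(w,\zeta_j)$, with $|\zeta_j|^2=1/\sqrt3$ and $\sum\zeta_j=0$. Their squared length is $m_6$. Exchanging $P$ and $Q$ gives 24 vectors $x\in M$ with the same description. By (1), $U[x]\ge0$ and $V[y]\ge0$. The means of these two families of numbers are
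$$a=u_1+u_2/\sqrt3,\qquad b=v_1+v_2/\sqrt3.$$

**Proposition 4.2.** *If $\Lambda$ is isodual, then $A=I$ in balanced coordinates.*

*Proof.* Decompose symmetric matrices orthogonally as $Z=\operatorname{diag}(z_1I_4,z_2I_2)+Z^\sharp+Z^\flat$, where $Z^\sharp$ is the traceless part of the $2\times2$ block.

By (16), $U^\flat=\frac12\sum U[x](\tilde x\tilde x^t)^\flat$, where only the 24 vectors contribute. The same holds for $V$. Write $\tilde x=(w,\rho)$ and $\tilde y=(w',\rho')$, where $|\rho|^2=|\rho'|^2=1/(3\sqrt3)$. Then
$$\operatorname{Tr}\bigl((\tilde x\tilde x^t)^\flat(\tilde y\tilde y^t)^\flat\bigr)=(w\cdot w')^2-\tfrac14+2(w\cdot w')(\rho\cdot\rho')\ge-\tfrac14-\tfrac1{27}.$$
Hence $\operatorname{Tr}(U^\flat V^\flat)\ge-\frac14\cdot\frac{31}{108}\cdot24^2ab\ge-42ab$.

Averaging $U[x]$ over a group of eight gives $U^\sharp[\zeta_j]\ge-a$. Three numbers that are at least $-a$ and sum to zero have sum of squares at most $6a^2$. By (6), $\|U^\sharp\|^2\le24a^2$. Likewise $\|V^\sharp\|^2\le24b^2$, so $\operatorname{Tr}(U^\sharp V^\sharp)\ge-24ab$.

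Put $\tau=\operatorname{Tr}G=4g_1+2g_2$. Since $u_iv_i=g_i^2-h_i^2$, relation (7) now gives
$$2\tau\le4h_1^2+2h_2^2+66ab.\tag{17}$$
By (4), $4h_1+2\sqrt3h_2=0$, so $\operatorname{Tr}H=-2(\sqrt3-1)h_2$. By (8), $|\operatorname{Tr}H|\le\tau$. Thus $4h_1^2+2h_2^2=5h_2^2\le\frac52\tau^2$. Also $ab\le(g_1+g_2/\sqrt3)^2\le\tau^2/12$.

So (17) yields $2\tau\le8\tau^2$. On the other hand, (2) gives
$$\tau\le\operatorname{Tr}(RG)\le12/m_6-4-2\sqrt3=14-8\sqrt3<\tfrac14.$$
Therefore $\tau=0$ and $A=I$. ∎

This proves Theorem 1.1 in rank 6.

*Proof of Theorem 1.3 (1).* Take $m=\mu(E_6^*)>1.6$ in (1). If $P$ or $Q$ is of type $E_6^*$, the equality case of Lemma 2.1 gives the conclusion. Otherwise both are of type $E_6$, and Proposition 4.1 applies. Then
$$0.02<m-m_6\le\frac{a+b}2=g_1+\frac{g_2}{\sqrt3}\le\frac{\operatorname{Tr}(RG)}4\le\frac14\Bigl(\frac{12}m-4-2\sqrt3\Bigr)<0.01,$$
which is absurd. ∎

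### 4.3 Rank 7

Here $m=5/3$, and $\Lambda$ is not assumed isodual. By (3), $P\simeq Q\simeq E_7$.

**Proposition 4.3.** *There is a minimal vector $y_0$ of $E_7^*$ such that $T=I+2y_0y_0^t$.*

*Proof.* Take $P=I$, so that $M=E_7\subset M^*$ and $\det T=4$. By (15), (1) and (2),
$$2B\ge(6m-14/m)I=\tfrac85I.$$
Symmetrically $A\ge\frac45Q^{-1}$, that is, $Q\ge\frac45B$. Hence
$$T\ge\tfrac{16}{25}I.\tag{18}$$
In particular, if $r\in M$ and $T[r]=2$, then $|r|^2<4$, so $|r|^2=2$. Irreducible root lattices are perfect. Therefore $T$ agrees with the standard form on the span of each irreducible component of the root system of $(M,T)$.

Now $(M,T)$ is a sublattice of index 2 in $(M^*,T)\simeq E_7$. The 127 such sublattices form three classical Weyl orbits, of sizes 36, 63 and 28, with root systems $A_7$, $D_6+A_1$ and $E_6$.

**Case of $A_7$.** Then $T=I$, contrary to $\det T=4$.

**Case of $D_6+A_1$.** In an adapted $T$-orthonormal basis, the standard form has matrix $\left(\begin{smallmatrix}I_6&c\\c^t&1\end{smallmatrix}\right)$, of determinant $1-|c|^2=1/4$. So $T^{-1}$ has the eigenvalue $1+\sqrt3/2>25/16$, contrary to (18).

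**Case of $E_6$.** This root lattice is also a copy of $E_6$ for the standard form. It is primitive, since its determinant is squarefree. So it equals $M\cap y_0^\perp$, with $y_0\in M^*$ primitive and $|y_0|^2=3/2$.

The quadratic form $\frac12(T-I)$ is integer-valued on $M$ and vanishes on $y_0^\perp$. It thus factors as $(y_0\cdot x)(z\cdot x)$ with $z\in M^*$. The eigenvalues of $T$ are 1, five times, and
$$\lambda_\pm=1+y_0\cdot z\pm|y_0||z|.$$
We have $\lambda_+\lambda_-=4$. The sum $\lambda_++\lambda_-$ is an odd integer, since $\operatorname{Tr}T$ is even. By (18), it lies between 4 and $\frac{16}{25}+\frac{25}4<7$, so it is 5. Hence $y_0\cdot z=|y_0||z|=3/2$, and $z=y_0$. ∎

The Weyl group is transitive on the minimal vectors of $E_7^*$. So $(M,P,Q)$ is unique up to isomorphism, and $R=\operatorname{diag}(I_6,2)$.

**Proposition 4.4.** *In balanced coordinates, $A=I$.*

*Proof.* The vector $y_0$ lies on the last axis. The other 27 pairs are represented by vectors $y=(w,1/\sqrt3)$ with $|w|^2=4/3$. They have squared length $5/3$, and $\sum yy^t=\operatorname{diag}(6I_6,9)$. By symmetry there are 27 vectors $x\in M$ with the same description. By (1), $U[x]\ge0$ and $V[y]\ge0$. Put
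$$a=\tfrac19\sum U[x]=4u_1+u_2,\qquad p=\operatorname{Tr}U=6u_1+u_2,$$
and define $b$ and $q$ from $V$ in the same way. These four numbers are nonnegative. By (2),
$$3a-p=\operatorname{Tr}(RU)\le\tfrac25,\qquad3b-q=\operatorname{Tr}(RV)\le\tfrac25.\tag{19}$$

Write $Z^\perp=Z-\operatorname{diag}(z_1I_6,z_2)$. By (16), $U^\perp=\frac12\sum U[x](\tilde x\tilde x^t)^\perp$, where only the 27 vectors contribute. The same holds for $V$. Moreover
$$\operatorname{Tr}\bigl((\tilde x\tilde x^t)^\perp(\tilde y\tilde y^t)^\perp\bigr)=(\tilde x\cdot\tilde y)^2-6\left(\tfrac29\right)^2-\left(\tfrac1{12}\right)^2\ge-\tfrac13.$$
Hence $\operatorname{Tr}(U^\perp V^\perp)\ge-\frac{27}4ab$.

From $u_1=(p-a)/2$ and $u_2=3a-2p$ we get
$$6u_1v_1+u_2v_2=\tfrac{21}2ab+\tfrac{11}2pq-\tfrac{15}2(aq+bp).$$
By (19), $\frac{15}2(aq+bp)\le p+q+5pq$. Relation (7) therefore gives
$$0=p+q+\operatorname{Tr}(UV)\ge\tfrac{15}4ab+\tfrac12pq.$$
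So $pq=0$, and $A=I$ by (8). ∎

This proves Theorem 1.3 (2), and with it the last case of Theorem 1.1.

**Remark 4.5.** In rank 5, isoduality was used to exclude the mixed pair $(D_5,A_5^{+3})$ and to show that the diagonal blocks of $H$ are traceless. We leave open whether the analogue of Theorem 1.3 (2) holds for $\Lambda_5$.

## Appendix: numerical data

Table 2 lists the perfect lattices in decreasing order of $\mu$, down to the first one with $\mu<m_n$, which is marked †. See [CS88].

| $n$ | lattice | min | det | $\mu$ (rounded) |
|---|---|---|---|---|
| 5 | $D_5$ | 2 | 4 | 1.5157 |
| | $A_5^{+3}$ | 4/3 | 2/3 | 1.4460 |
| | $A_5$ † | 2 | 6 | 1.3977 |
| 6 | $E_6$ | 2 | 3 | 1.6654 |
| | $E_6^*$ | 4/3 | 1/3 | 1.6012 |
| | $D_6$ | 2 | 4 | 1.5874 |
| | $P_6^4$ † | 4 | 324 | 1.5263 |
| 7 | $E_7$ | 2 | 2 | 1.8114 |
| | $E_7^*$ † | 3/2 | 1/2 | 1.6561 |

*Table 2. The densest perfect lattices.*

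| lattice | $n(\mu/m_n-1)$ | $\epsilon$ | $k$ | $k-1-\log k$ | resulting bound |
|---|---|---|---|---|---|
| $A_5^{+3}$ | 0.1641… | 0.165 | 1.7 | 0.169… | $<5.01$ |
| $E_6$ | 0.334… | 0.335 | 2.1 | 0.358… | $<11.7$ |
| $E_6^*$ | 0.0909… | 0.091 | 0.6 | 0.110… | $<9.9$ |

*Table 3. Parameters for Lemma 2.2.*
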